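\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\PG{{\rm PG}}
\def\Tr{{\rm Tr}}
\def\F{{\mathbb F}}

\title{The $\left(\frac{q^k-1}{q-1}\right)$-ovoids of $\cW(2n+1,q)$, $q$ even}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every even $q$ and in every rank, the integers $k$ for which the symplectic polar space $\cW(2n+1,q)$ has a $\left(\frac{q^k-1}{q-1}\right)$-ovoid, that is, an $m$-ovoid with the parameters of a $(k-1)$-system. For $1\le k\le n$, the known necessary condition $2k\ge n+1$ is also sufficient. The same holds for the elliptic quadric $\cQ^-(2n+1,q)$ when $n$ is odd, and we obtain a partial result when $n$ is even. The examples come from the field reduction of $\cQ^-(3,q^k)$, by a projection that is injective in characteristic two. It follows that, for $1\le k<N$, a strongly regular graph with negative Latin square parameters $NL_{2^k-1}(2^N)$ exists if and only if $2k\ge N$.
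\end{abstract}

\section{Introduction}

Fix a prime power $q$ and a vector space $V$ of dimension $2n+2$ over $\F_q$. The subspaces of $\PG(V)$ that are totally isotropic for a non-degenerate alternating form make up the symplectic polar space $\cW(2n+1,q)$. Those that are totally singular for a non-degenerate quadratic form of Witt index $n$ make up the elliptic quadric $\cQ^-(2n+1,q)$. In either space the maximal subspaces are the \emph{generators}, and a set having exactly $m$ points in each generator is an \emph{$m$-ovoid}. The central problem is to decide which values of $m$ occur, and in rank at least three it is largely open \cite{FWX,GMP,Z}.

The values $m=\frac{q^k-1}{q-1}$ have been of interest since the work of Shult and Thas \cite{ST}. A \emph{$(k-1)$-system} of one of these spaces is a family of $q^{n+1}+1$ mutually opposite subspaces of projective dimension $k-1$, and they proved that its members cover a $\left(\frac{q^k-1}{q-1}\right)$-ovoid. For $1\le k\le n$, every $\left(\frac{q^k-1}{q-1}\right)$-ovoid yields a projective two-weight code and a strongly regular Cayley graph on $V$, see \cite{BKLP,CK} and \cite[Section 3]{FWX}. The graph has the negative Latin square parameters $NL_{q^k-1}(q^{n+1})$, namely
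\begin{equation}\label{srg}
\left(q^{2n+2},\ (q^k-1)(q^{n+1}+1),\ q^{2k}+q^k-q^{n+1}-2,\ q^{2k}-q^k\right).
\end{equation}
The third entry cannot be negative, and so
\begin{equation}\label{bound}
2k\ge n+1 .
\end{equation}
This restriction is due to Hamilton and Mathon \cite{HM} for systems and to Bamberg, Kelly, Law and Penttila \cite[Theorem 13]{BKLP} for $m$-ovoids.

Much less is known in the other direction. For $q$ even, field reduction gives examples in both spaces when $n+1-k$ divides $k$ \cite{HQ,Ke}. A few more symplectic examples arise from hyperplane sections, through the isomorphism $\cQ(2n+2,q)\simeq\cW(2n+1,q)$. Further examples with $k=n$ appear in \cite{CeP,CP1}, and $m$-ovoids with other parameters in \cite{CCEM,CP2,FWX}. For elliptic quadrics of rank at least three, all the non-trivial examples recorded in \cite[Section 1]{GMP} come from field reduction. Field reduction and hyperplane sections of elliptic quadrics reach only $n^{o(1)}$ of the roughly $n/2$ values of $k$ allowed by \eqref{bound}.

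Here we prove that, for $q$ even, \emph{condition \eqref{bound} is sufficient} for $\cW(2n+1,q)$ for every $n$, and for $\cQ^-(2n+1,q)$ for every odd $n$. Subsection~\ref{sub1} contains the main construction, Theorem~\ref{projection}. It turns an $m$-ovoid of $\cQ^-(2r+1,q^d)$ into an $m'$-ovoid of a symplectic space over $\F_q$ of any rank from $dr$ to $d(r+1)$. The two extreme ranks correspond to the known operations above. Passing from a quadric to a symplectic space at a non-singular point, over an intermediate field, is familiar from Kantor's work on spreads \cite{Ka}. The new observation is that the intermediate field can be replaced by any subspace of $\F_{q^d}$ that is non-degenerate for the trace form.

In Subsection~\ref{sub2} we treat $\cQ^-(2n+1,q)$ with $n$ even. There $k$ must be even, and we obtain every even $k$ with $3k\ge 2(n+1)$, leaving the smaller values open. In Section~\ref{iso} we compare the examples with the classical ones. Section~\ref{final} gives the existence theorem and its consequence for graphs and codes. We construct $m$-ovoids only, and do not address the existence of systems with the new parameters.

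\section{Constructions}

From now on $q$ is even. We identify a projective subspace with its underlying vector space. If $\cX$ is a set of points, $\widehat{\cX}$ denotes the set consisting of $0$ and of all vectors that span a point of $\cX$. Over $\F_q$, the set $\cX$ is an $m$-ovoid precisely when
\[
|\widehat{\cX}\cap g|=1+m(q-1)\qquad\text{for every generator } g .
\]
For $m=\frac{q^k-1}{q-1}$ the right hand side is $q^k$.

\begin{lemma}\label{both}
Let $f$ be a quadratic form defining $\cQ^-(2n+1,q)$, and let $\cW(2n+1,q)$ be defined by the polar form of $f$. A set of points of $\cQ^-(2n+1,q)$ is an $m$-ovoid of $\cQ^-(2n+1,q)$ if and only if it is an $m$-ovoid of $\cW(2n+1,q)$.
\end{lemma}
\begin{proof}
On a generator $g$ of $\cW(2n+1,q)$ the map $x\mapsto\sqrt{f(x)}$ is linear. It is not zero, because $f$ has Witt index $n$. Hence $g$ meets the quadric in a generator of the quadric. Conversely, each generator of the quadric is totally isotropic, so it lies in such a $g$.
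\end{proof}

\subsection{$m$-ovoids from projections of $\cQ^-(2r+1,q^d)$}\label{sub1}

Put $K=\F_{q^d}$ and let $\Tr\colon K\to\F_q$ be the trace. Let $V_0$ be a $K$-vector space of dimension $2r+2$, with an elliptic quadratic form $F$ whose polar form is $B$. Regard $V_0$ as a vector space over $\F_q$ and set
\[
f=\Tr\circ F,\qquad b=\Tr\circ B,\qquad s=q^{d(r+1)} .
\]
Then $b$ is a non-degenerate alternating form, and it is the polar form of $f$. The symbol $\perp$ always refers to $b$. The form $F$ takes each non-zero value $s(s+1)/q^d$ times. Thus $f$ takes each non-zero value $s(s+1)/q$ times, and so $f$ is elliptic. This also holds for $r=0$, but in the rest of the subsection we assume $r\ge1$.

The next lemma is the field reduction of \cite{Ke}. We include a short proof.

\begin{lemma}\label{reduction}
Let $\cO$ be an $m$-ovoid of the quadric $\cQ^-(2r+1,q^d)$ defined by $F$. Then $|\widehat{\cO}\cap g|=1+m(q^d-1)$ for every generator $g$ of the symplectic space $(V_0,b)$.
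\end{lemma}
\begin{proof}
We use the standard intersection numbers of $\cO$, see \cite{BKLP} or \cite[Section 2]{GMP}. We have $|\cO|=m(s+1)$. The polar hyperplane of a point $R$ of $\PG(2r+1,q^d)$ contains $h_R$ points of $\cO$, where
\[
h_R=\begin{cases} m(q^{dr}+1)-q^{dr} & \text{if } R\in\cO,\\ m(q^{dr}+1) & \text{if } R\notin\cO.\end{cases}
\]
When $r=m=1$ these are just the sizes $1$ and $q^d+1$ of the plane sections of $\cQ^-(3,q^d)$.

Let $\psi$ be a non-trivial additive character of $\F_q$. Put $t=1+m(q^d-1)$ and
\[
S(u)=\sum_{x\in\widehat{\cO}}\psi(b(x,u)),\qquad u\in V_0 .
\]
The non-zero vectors of a point $Kx$ of $\cO$ contribute $q^d-1$ to this sum if $B(x,u)=0$, and $-1$ otherwise. Hence $S(u)=1+q^dh_{Ku}-|\cO|$ for $u\neq0$, and
\[
S(u)=\begin{cases} t+(t-1)s & \text{if } u=0,\\ t-s & \text{if } u\in\widehat{\cO}\setminus\{0\},\\ t & \text{if } u\notin\widehat{\cO}.\end{cases}
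\]
Since $g=g^\perp$ and $|g|=s$, summing over $u\in g$ gives
\[
s\,|\widehat{\cO}\cap g|=\sum_{u\in g}S(u)=st+(t-1)s-s\bigl(|\widehat{\cO}\cap g|-1\bigr).
\]
Therefore $|\widehat{\cO}\cap g|=t$.
\end{proof}

Call an $\F_q$-subspace $E$ of $K$ \emph{non-degenerate} if the bilinear form $(\lambda,\mu)\mapsto\Tr(\lambda\mu)$ is non-degenerate on $E$. The zero subspace counts as non-degenerate.

\begin{lemma}\label{subspace}
For each $e$ with $0\le e\le d$ there is a non-degenerate subspace $E$ of dimension $e$. If $e$ is even and $e<d$, then $E$ can be chosen so that $\Tr(\lambda^2)=0$ for all $\lambda\in E$.
\end{lemma}
\begin{proof}
As $q$ is even, $K$ has an $\F_q$-basis $\omega_1,\dots,\omega_d$ with $\Tr(\omega_i\omega_j)=\delta_{ij}$, see \cite{SL}. For the first claim take $E=\langle\omega_1,\dots,\omega_e\rangle$. For the second take
\[
E=\Bigl\{\,\sum_{i=1}^{e+1}a_i\omega_i \ :\ a_i\in\F_q,\ \sum_{i=1}^{e+1}a_i=0\Bigr\}.
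\]
If $\lambda=\sum a_i\omega_i\in E$, then $\Tr(\lambda^2)=\sum a_i^2=\left(\sum a_i\right)^2=0$. Suppose that $\lambda$ is also orthogonal to $E$. Then it is orthogonal to every $\omega_i+\omega_j$ with $i,j\le e+1$, so all the $a_i$ are equal. Their sum is zero and $e+1$ is odd, whence $\lambda=0$.
\end{proof}

Choose $p\in V_0$ with $F(p)=1$ and a non-degenerate subspace $E$ of dimension $e$, and set
\[
U=\{\lambda p:\lambda\in E\}.
\]
Since $B(p,p)=2F(p)=0$, the subspace $U$ is totally isotropic for $b$. Hence $b$ induces a non-degenerate alternating form on $U^\perp/U$, a space of dimension $2d(r+1)-2e$. Let $\pi\colon U^\perp\to U^\perp/U$ be the quotient map.

\begin{lemma}\label{injective}
The map $\pi$ is injective on $\{x\in U^\perp: F(x)=0\}$.
\end{lemma}
\begin{proof}
Suppose that $F(x)=F(x+\lambda p)=0$, where $x\in U^\perp$ and $\lambda\in E\setminus\{0\}$. Then $\lambda B(x,p)+\lambda^2=0$, so $B(x,p)=\lambda$. For every $\mu\in E$ we obtain
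\[
\Tr(\lambda\mu)=\Tr(\mu B(x,p))=b(x,\mu p)=0 .
\]
This contradicts the non-degeneracy of $E$.
\end{proof}

\begin{theorem}\label{projection}
Suppose that $\cQ^-(2r+1,q^d)$ has an $m$-ovoid. Let $0\le e\le d$ and $n=d(r+1)-e-1\ge1$, and put $m'=m\,\frac{q^d-1}{q-1}$. Then $\cW(2n+1,q)$ has an $m'$-ovoid. If $e$ is even and $e<d$, then $\cQ^-(2n+1,q)$ has an $m'$-ovoid as well.
\end{theorem}
\begin{proof}
Let $\cO$ be the given $m$-ovoid, and take $E$ from Lemma~\ref{subspace}. The set $\pi(\widehat{\cO}\cap U^\perp)$ is closed under multiplication by $\F_q$. It therefore equals $\widehat{\cX}$ for a set $\cX$ of points of the space $\cW(2n+1,q)$ on $U^\perp/U$.

The generators of this space are the subspaces $g/U$, where $g$ is a generator of $(V_0,b)$ containing $U$. Such a $g$ lies in $U^\perp$ and is a union of cosets of $U$. Hence $\widehat{\cX}\cap(g/U)=\pi(\widehat{\cO}\cap g)$. By Lemmas~\ref{injective} and~\ref{reduction},
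\[
|\widehat{\cX}\cap(g/U)|=|\widehat{\cO}\cap g|=1+m(q^d-1)=1+m'(q-1).
\]
So $\cX$ is an $m'$-ovoid of $\cW(2n+1,q)$.

If $e$ is even and $e<d$, choose $E$ as in the second part of Lemma~\ref{subspace}. Then $f(\lambda p)=\Tr(\lambda^2)=0$ for $\lambda\in E$, so $U$ is totally singular for $f$. Thus $f$ induces an elliptic quadratic form on $U^\perp/U$, whose polar form is induced by $b$. This quadratic form vanishes on $\widehat{\cX}$, and Lemma~\ref{both} applies.
\end{proof}

\begin{cor}\label{existence}
Let $k\le n$ and $2k\ge n+1$. Then $\cW(2n+1,q)$ has a $\left(\frac{q^k-1}{q-1}\right)$-ovoid. If $n$ is odd, so does $\cQ^-(2n+1,q)$.
\end{cor}
\begin{proof}
The set of all points of $\cQ^-(3,q^k)$ is a $1$-ovoid. Apply Theorem~\ref{projection} with $r=m=1$, $d=k$ and $e=2k-n-1$. The hypotheses give $0\le e<k$, and $e$ is even when $n$ is odd.
\end{proof}

\begin{remark}
The sets of Corollary~\ref{existence} have simple equations. Let $K=\F_{q^k}$, let $X^2+X+\delta$ be irreducible over $K$, and let $E'$ be the orthogonal complement of $E$ for the trace form. Take $F(x)=x_1^2+x_1x_2+\delta x_2^2+x_3x_4$ and $p=(1,0,0,0)$. Then $U^\perp/U$ can be identified with $E'\times E'\times K\times K$, equipped with the form $\Tr(x_1y_2+x_2y_1+x_3y_4+x_4y_3)$. The set $\widehat{\cX}$ consists of the vectors satisfying
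\[
x_1^2+x_1x_2+\delta x_2^2+x_3x_4\in\{\lambda^2+\lambda x_2:\lambda\in E\}.
\]
\end{remark}

\subsection{$\left(\frac{q^k-1}{q-1}\right)$-ovoids of $\cQ^-(2n+1,q)$, $n$ even}\label{sub2}

When $n$ is even, the integer $e=2k-n-1$ is odd, so Theorem~\ref{projection} applied to $\cQ^-(3,q^k)$ gives only a symplectic example. We project instead from an $\F_q$-subspace of a singular point. The image is then a weighted $m$-ovoid in the sense of \cite{GMP}. Its multiple points form a subspace, and we replace them by a cone over one of the sets just constructed.

\begin{theorem}\label{even}
Let $n$ and $k$ be even, with $k\le n$ and $3k\ge2(n+1)$. Then $\cQ^-(2n+1,q)$ has a $\left(\frac{q^k-1}{q-1}\right)$-ovoid.
\end{theorem}
\begin{proof}
Put $c=n+1-k$, so that $1\le c\le k/2$. Let $K=\F_{q^k}$ and let $G$ be an anisotropic quadratic form on $K^2$. The form $\Tr\circ G$ defines a quadric $\cQ^-(2k-1,q)$. Since $k-1$ is odd and $k/2\le k-c\le k-1$, Corollary~\ref{existence} provides a $\left(\frac{q^{k-c}-1}{q-1}\right)$-ovoid $\cY$ of this quadric. By Lemma~\ref{both}, every generator of the associated symplectic space contains exactly $q^{k-c}$ vectors of $\widehat{\cY}$.

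Now take $V_0=K\times K\times K^2$ with the elliptic form
\[
F(x,y,w)=xy+G(w),
\]
and define $f$ and $b$ as in Subsection~\ref{sub1}, with $r=1$ and $d=k$. Let $A=\{(x,0,0):x\in K\}$, so that $A^\perp$ has equation $y=0$. Choose an $\F_q$-subspace $U$ of $A$ of dimension $k-c$. It is totally singular for $f$, and $U^\perp/U$ has dimension $2(k+c)=2n+2$. Thus $f$ induces a quadric $\cQ^-(2n+1,q)$ on $U^\perp/U$. Let $\pi$ be the quotient map and set
\[
Z_1=\{v\in U^\perp\setminus A^\perp:F(v)=0\},\qquad
Z_2=\{(x,0,w):x\in K,\ w\in\widehat{\cY}\}.
\]
Both sets lie in $U^\perp$ and are closed under multiplication by $\F_q\setminus\{0\}$, and $f$ vanishes on them. Their images under $\pi$ are disjoint, because $U$ and $Z_2$ are contained in $A^\perp$. Hence $\pi(Z_1)\cup\pi(Z_2)=\widehat{\cX}$ for a set $\cX$ of points of $\cQ^-(2n+1,q)$.

Let $g$ be a generator of $(V_0,b)$ containing $U$, and put $t=|g\cap A|$. By Lemma~\ref{reduction}, $F$ has $q^k$ zeros in $g$. The zeros of $F$ in $A^\perp$ are exactly the vectors of $A$, so $|g\cap Z_1|=q^k-t$. On $Z_1$ the coordinate $x=G(w)/y$ is determined by $y$ and $w$. Therefore $\pi$ is injective on $Z_1$, and
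\[
|\pi(g\cap Z_1)|=q^k-t .
\]

Next, $g\cap A^\perp=(g+A)^\perp$ has dimension $k+\dim(g\cap A)$ over $\F_q$. The map $(x,0,w)\mapsto w$ sends it, with kernel $g\cap A$, onto a totally isotropic subspace of $K^2$ of dimension $k$, that is, onto a generator. Consequently $|g\cap Z_2|=t\,q^{k-c}$. This set is a union of cosets of $U$, and $|U|=q^{k-c}$. Hence
\[
|\pi(g\cap Z_2)|=t .
\]
Adding the two counts gives $|\widehat{\cX}\cap(g/U)|=q^k$, and Lemma~\ref{both} completes the proof.
\end{proof}

\section{The isomorphism issue}\label{iso}

In most cases the parameters alone distinguish our examples from the earlier ones. Call an $m$-ovoid \emph{classical} if it is obtained from the set of all points of an elliptic quadric over an extension of $\F_q$ by field reductions and at most one non-degenerate hyperplane section. After such a section, the resulting parabolic quadric is identified with a symplectic space. Starting from all the points of a Hermitian variety $\cH(2r,q^{2d})$ gives nothing more, because they reduce to all the points of $\cQ^-(4r+1,q^d)$.

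\begin{prop}\label{classical}
Let $1\le k\le n$ and $c=n+1-k$. If $\cW(2n+1,q)$ or $\cQ^-(2n+1,q)$ has a classical $\left(\frac{q^k-1}{q-1}\right)$-ovoid, then either $c$ divides $k$, or $c+a$ divides $k$ for some positive divisor $a$ of $c$. For a given $n$, only $n^{o(1)}$ values of $k$ have this property.
\end{prop}
\begin{proof}
Suppose that we start from $\cQ^-(2r+1,q^d)$. A generator contains $q^{dr}$ vectors of the set, and both operations preserve this number. Hence $k=dr$. If no section is taken, then $n+1=d(r+1)$ and $c=d$. If a section is taken over $\F_{q^a}$, then $a$ divides $d$ and $n+1=d(r+1)-a$, so $c+a=d$.

In the first case $c$ divides $n+1$. In the second, $a$ divides $n+1$ and $c+a$ divides $n+1+a$. The last claim follows because an integer $N$ has $N^{o(1)}$ divisors.
\end{proof}

For instance, no classical example exists when $k$ is prime and $2\le c\le k-2$. Moreover, field reduction from $\F_{q^d}$, applied to any $m$-ovoid, requires $d\mid 2n+2$ and produces a parameter divisible by $\frac{q^d-1}{q-1}$ \cite{Ke}. So when $\gcd(k,2n+2)=1$ our sets do not arise from a larger field at all.

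We know of no earlier example with $q$ even whose parameters lie outside those of Proposition~\ref{classical}. The first new cases are the $(q^4+q^3+q^2+q+1)$-ovoids of $\cW(13,q)$, $\cW(15,q)$ and $\cQ^-(15,q)$.

\section{The $\left(\frac{q^k-1}{q-1}\right)$-ovoids of $\cW(2n+1,q)$ and $\cQ^-(2n+1,q)$}\label{final}

\begin{theorem}\label{main}
Let $q$ be even, let $1\le k\le n$, and put $m=\frac{q^k-1}{q-1}$.
\begin{enumerate}
\item[(a)] $\cW(2n+1,q)$, and hence $\cQ(2n+2,q)$, has an $m$-ovoid if and only if $2k\ge n+1$.
\item[(b)] For $n$ odd, $\cQ^-(2n+1,q)$ has an $m$-ovoid if and only if $2k\ge n+1$.
\item[(c)] For $n$ even, $\cQ^-(2n+1,q)$ has no $m$-ovoid if $k$ is odd or $2k<n+1$. It has one if $k$ is even and $3k\ge2(n+1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The existence statements are Corollary~\ref{existence} and Theorem~\ref{even}. By Lemma~\ref{both}, an $m$-ovoid of either space is an $m$-ovoid of $\cW(2n+1,q)$, so it gives a strongly regular graph with parameters \eqref{srg}. If $2k<n+1$, then $q^{n+1}\ge2q^{2k}>q^{2k}+q^k-2$. The third parameter would then be negative, which is impossible.

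Finally, when $n$ and $q$ are both even, an $m$-ovoid of $\cQ^-(2n+1,q)$ satisfies $m^2\equiv0\pmod{q+1}$ by \cite[Theorem 1.1]{GMP}. For $k$ odd we have $m\equiv1\pmod{q+1}$, so no such $m$-ovoid exists.
\end{proof}

\begin{cor}
Let $q$ be even and $1\le k\le n$. A strongly regular graph with parameters \eqref{srg} exists if and only if $2k\ge n+1$. In that case there is a projective code over $\F_q$ of length $\frac{(q^k-1)(q^{n+1}+1)}{q-1}$ and dimension $2n+2$ whose non-zero weights are $q^{n+k}-q^n$ and $q^{n+k}$.
\end{cor}
\begin{proof}
The statement on graphs follows from Theorem~\ref{main}(a) and its proof. An $m$-ovoid of $\cW(2n+1,q)$ has $m(q^{n+1}+1)$ points, and each hyperplane contains $m(q^n+1)$ or $m(q^n+1)-q^n$ of them \cite{BKLP}. Taking these points as the columns of a generator matrix gives the code.
\end{proof}

For example, $(q,n,k)=(2,6,5)$ gives a strongly regular graph with parameters $(16384,3999,926,992)$ and a binary $[3999,14]$ code with weights $1984$ and $2048$.

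\begin{remark}
Theorem~\ref{main}(a) is false for odd $q$. Zou \cite{Z} proved that $4$ then divides $m(q^n-1)$ for every $m$-ovoid of $\cW(2n+1,q)$. This excludes all odd $k$ when $n$ is odd and $q\equiv3\pmod4$. For even $q$, Theorem~\ref{main} leaves open only the elliptic quadrics with $n$ and $k$ even and $\frac{n+1}{2}<k<\frac{2(n+1)}{3}$. The first such case is that of a $(q^3+q^2+q+1)$-ovoid of $\cQ^-(13,q)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKLP} J. Bamberg, S. Kelly, M. Law, T. Penttila, Tight sets and $m$-ovoids of finite polar spaces, \emph{J. Combin. Theory Ser. A} 114 (2007), 1293--1314.

\bibitem{CK} R. Calderbank, W. M. Kantor, The geometry of two-weight codes, \emph{Bull. London Math. Soc.} 18 (1986), 97--122.

\bibitem{CeP} M. Ceria, F. Pavese, The $m$-ovoids of $\cW(5,2)$, arXiv:2207.01128.

\bibitem{CCEM} A. Cossidente, C. Culbert, G. L. Ebert, G. Marino, On $m$-ovoids of $W_3(q)$, \emph{Finite Fields Appl.} 14 (2008), 76--84.

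\bibitem{CP1} A. Cossidente, F. Pavese, Intriguing sets of $W(5,q)$, $q$ even, \emph{J. Combin. Theory Ser. A} 127 (2014), 303--313.

\bibitem{CP2} A. Cossidente, F. Pavese, On intriguing sets of finite symplectic spaces, \emph{Des. Codes Cryptogr.} 86 (2018), 1161--1174.

\bibitem{FWX} T. Feng, Y. Wang, Q. Xiang, On $m$-ovoids of symplectic polar spaces, \emph{J. Combin. Theory Ser. A} 175 (2020), 105279.

\bibitem{GMP} A. L. Gavrilyuk, K. Metsch, F. Pavese, A modular equality for $m$-ovoids of elliptic quadrics, \emph{Bull. London Math. Soc.} 55 (2023), 1957--1970.

\bibitem{HM} N. Hamilton, R. Mathon, Existence and non-existence of $m$-systems of polar spaces, \emph{European J. Combin.} 22 (2001), 51--61.

\bibitem{HQ} N. Hamilton, C. T. Quinn, $m$-systems of polar spaces and maximal arcs in projective planes, \emph{Bull. Belg. Math. Soc. Simon Stevin} 7 (2000), 237--248.

\bibitem{Ka} W. M. Kantor, Spreads, translation planes and Kerdock sets. I, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 151--165.

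\bibitem{Ke} S. Kelly, Constructions of intriguing sets of polar spaces from field reduction and derivation, \emph{Des. Codes Cryptogr.} 43 (2007), 1--8.

\bibitem{SL} G. Seroussi, A. Lempel, Factorization of symmetric matrices and trace-orthogonal bases in finite fields, \emph{SIAM J. Comput.} 9 (1980), 758--767.

\bibitem{ST} E. E. Shult, J. A. Thas, $m$-systems of polar spaces, \emph{J. Combin. Theory Ser. A} 68 (1994), 184--204.

\bibitem{Z} H. Zou, Parameters of $m$-ovoids of symplectic polar spaces, arXiv:2612.46975.

\end{thebibliography}

\end{document}
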